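\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\BNE}{\textsc{BestNE}[$\F$]}
\newcommand{\BCE}{\textsc{BestCE}[$\F$]}
\newcommand{\BCCE}{\textsc{BestCCE}[$\F$]}
\newcommand{\BBCE}{\textsc{BestBCE}[$\F$]}
\DeclareMathOperator*{\argmax}{argmax}

\title{Only three kinds of network game are easy to mediate}
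\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Some correlated equilibrium of a polymatrix game can always be found efficiently, but finding the best one is \NP-hard.
We determine exactly which pairwise interactions escape this hardness when the network, the strength of each interaction, and the players' private costs and spillovers are unrestricted.
For any finite action set there are three tractable kinds:\ zero-sum interactions, a one-dimensional kind that we call skew, and strategic complements with effectively two actions.
For every other family of interactions, the optimal welfare is \NP-hard even to approximate.
We obtain complete classifications for three more objectives:\ the best coarse correlated equilibrium, the best private persuasion scheme, and the best Nash equilibrium.
No two of the four classifications agree.
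In particular, optimal mediation can be hard when maximising welfare is easy, and easy when maximising welfare is hard.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that a mediator can make a private recommendation to every member of a large network.
She cannot enforce anything, so her advice must be such that each player is willing to follow it.
Can she work out the best advice to give?

In general she cannot.
\citet{PR08} showed that a correlated equilibrium of a polymatrix game can be computed in polynomial time, but that computing one of maximum welfare is \NP-hard.
This is perhaps to be expected, since maximising welfare is hard in these games even with no incentive constraints.
\citet{JLB11} therefore posed the problem of identifying the tractable subclasses.
They asked in particular whether the structure that makes welfare maximisation easy in a class of games can also be used to find an optimal correlated equilibrium.
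Their positive result for polymatrix games restricts the network to be a tree.

A modeller, however, usually knows more about how neighbours interact than about the shape of the network.
So we fix a family of two-player games, allow them to be played on any graph, and ask for the complexity of finding
\begin{enumerate}[label=(\roman*)]
\item a correlated equilibrium \citep{Aumann74} of maximum welfare,
\item a coarse correlated equilibrium \citep{MV78} of maximum welfare,
\item a Bayes correlated equilibrium \citep{BM16} of maximum welfare, and
\item a Nash equilibrium, pure or mixed, of maximum welfare.
\end{enumerate}
Objective (i) is the mediator's problem.
In (ii) the players must decide whether to follow her before they hear the advice.
In (iii) she also observes a state of the world that they do not, which makes this the problem of private persuasion.
Objective (iv) is the benchmark with no correlation.
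We answer the question for all four objectives and for every family.

The rest of the introduction gives examples, summarises the results and discusses earlier work.
Section~\ref{sec:model} sets out the model.
Section~\ref{sec:results} states the theorems and derives them from four propositions, which are proved in the Appendix.

\subsection{Four games of effort}\label{ssec:examples}

Let each player choose an effort level in $\{0,1,2\}$.
Table~\ref{tab:examples} lists four ways in which neighbours $i$ and $j$ might interact.
In each case we may weight the edges, and we may add payoffs that depend on one player's effort alone, such as a private cost or a spillover to a neighbour.

\begin{table}[ht]
\centering
\caption{Four interactions between players with efforts $s_i$ and $s_j$.}\label{tab:examples}
\medskip
\begin{tabular}{|l||c|c|}
\hline
 & payoff to $i$ & payoff to $j$\\
\hline\hline
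complements & $s_is_j$ & $s_js_i$\\
substitutes & $-s_is_j$ & $-s_js_i$\\
linear contest & $s_is_j$ & $-s_js_i$\\
quadratic contest & $s_is_j^2$ & $-s_js_i^2$\\
\hline
\end{tabular}
\end{table}

With substitutes, all four objectives are hard.
With complements, a minimum cut finds the efficient profile, and we show that minimum cuts also yield the best coarse correlated equilibrium.
They yield the best correlated equilibrium too if there are only two effort levels, but a third level makes that problem hard.
The reason is that a player who is told to exert medium effort must not wish to drop to low effort.
Her neighbours must then work hard sufficiently often when she is not working her hardest, and this limits how well the mediator can coordinate them.

The linear contest is zero-sum, and correlation is of no use in it.
The quadratic contest is not zero-sum, and maximising welfare in it is hard.
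Nevertheless it has the same best responses as a zero-sum game, and its best correlated equilibrium is easy to find.
Its best coarse correlated equilibrium is not.

\subsection{Summary of main results}

These examples turn out to display every kind of behaviour that can occur.
Table~\ref{tab:main} gives the classification, using terms from Definition~\ref{def:kinds}.
It omits the trivial families, in which no player's incentives depend on anyone else and all four objectives are tractable.
Every other family belongs to exactly one column.

\begin{table}[ht]
\centering
\caption{Classification of the four objectives.}\label{tab:main}
\medskip
\small
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & zero-sum & skew, not & binary & other & all other\\
 & & zero-sum & supermodular & supermodular & families\\
\hline\hline
correlated (Thm.~\ref{thm:ce}) & tractable & tractable & tractable & hard & hard\\
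coarse (Thm.~\ref{thm:cce}) & tractable & hard & tractable & tractable & hard\\
persuasion (Thm.~\ref{thm:bce}) & hard & hard & tractable & hard & hard\\
Nash (Thm.~\ref{thm:ne}) & tractable & tractable & hard & hard & hard\\
\hline
\end{tabular}
\end{table}

Here ``tractable'' means that an exact optimum can be found in polynomial time.
``Hard'' means that, unless $\textsf{P}=\NP$, there is not even a polynomial-time approximation scheme, and this is so with bounded degrees and bounded payoffs.

The main work lies in showing that the list of tractable families is complete.
Hardness cannot simply be inherited from welfare maximisation, as the quadratic contest shows, because the players may refuse to play the profiles that a reduction needs.
We identify the families in which a player can be persuaded to take either of two actions, and show that the obstruction to doing so leads exactly to the zero-sum and skew families.

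\subsection{Computation of optimal equilibria}

\citet{GZ89} and \citet{CS08} showed that finding a best Nash equilibrium is \NP-hard.
For correlated equilibria of succinct games, \citet{PR08} gave algorithms for symmetric games and for graphical games of bounded treewidth, and \citet{BL15} extended their hardness results to approximation.
\citet{JLB11} reduced objectives (i) and (ii), by duality, to maximising a ``deviation-adjusted'' welfare.
We use their reduction.
The tractable entries in the zero-sum column of Table~\ref{tab:main} follow from \citet{CD11} and \citet{CCDP16}, and we include a proof only because the skew case builds on it.
The skew case also uses the notion of best-response equivalence studied by \citet{MU04}.

For two actions, \citet{DEGNY23} classify welfare maximisation without incentive constraints according to the matrices on the edges.
We use their tractable minimum-cut case, a construction that goes back at least to \citet{PR75}.
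They also show that the best pure equilibrium of a two-action coordination game is \NP-hard to find.
For more actions, the unconstrained problem is a conservative valued constraint satisfaction problem.
These were classified by \citet{KZ13}, from whom we borrow the device of a graph on pairs of actions (see also \citealp{Schlesinger07}).

Private persuasion without externalities is studied by \citet{AB19} and \citet{DX17}, and with a bounded number of player types by \citet{SGK24}.
Closest to our algorithm for (iii) is the work of \citet{DNPW19}, who reduce persuasion with two actions, positive externalities and a monotone objective to the maximisation of a set function.
\citet{FC26} give a polynomial-size linear program for two actions and symmetric complementarities when the smallest equilibrium is played.
We are not aware of an earlier classification by payoffs for any of (i)--(iv).

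\section{Mediation in networks}\label{sec:model}

\subsection{Families of polymatrix games}

Fix a finite set $D$ of actions.
A \emph{two-player game} is a pair $(A,B)$ of functions $D\times D\to\Q$.
A player's own action is always written first, so if the first player chooses $a$ and the second $b$, they receive $A(a,b)$ and $B(b,a)$.
A function is \emph{separable} if it has the form $f(a)+g(b)$, and we write $A\equiv A'$ if $A-A'$ is separable.

\begin{definition}\label{def:family}
A \emph{family} is a nonempty set $\F$ of two-player games such that, whenever $(A,B)\in\F$, also $(B,A)\in\F$ and $(wA+S,\,wB+S')\in\F$ for all rational $w\ge0$ and all separable rational $S,S'$.
An \emph{$\F$-game} consists of a simple graph on players $1,\dots,n$ and a game $(A_{ij},A_{ji})\in\F$ on each edge $ij$.
At a profile $s\in D^n$, the utility of $i$ and the welfare are
\[
U_i(s)=\sum_{j\text{ adjacent to }i}A_{ij}(s_i,s_j),\qquad \W(s)=\sum_iU_i(s).
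\]
\end{definition}

Thus a family specifies the strategic interaction, and leaves private payoffs and pure spillovers free.\footnote{Our hardness results use this freedom. Restricting spillovers can create further easy cases. For instance, in a supermodular game with positive spillovers the largest equilibrium is best for everyone \citep{MR90}.}

By a \emph{pair} we mean an ordered pair of distinct actions.
For pairs $P=(a,b)$ and $Q=(c,d)$, put
\[
A[P,Q]=A(b,d)-A(b,c)-A(a,d)+A(a,c).
\]
This mixed difference changes sign when either pair is reversed, and it is additive in each pair:\ $A[(a,b),Q]+A[(b,e),Q]=A[(a,e),Q]$.
A function is separable if and only if all its mixed differences vanish.
We write $u\otimes v$ for the function $(a,b)\mapsto u(a)v(b)$.

\begin{definition}\label{def:kinds}
A family $\F$ is
\begin{itemize}
\item \emph{zero-sum} if $A(a,b)+B(b,a)$ is separable for every $(A,B)\in\F$;
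\item \emph{skew} if there are $u,v\colon D\to\Q$, with $u(a)<u(b)\Leftrightarrow v(a)<v(b)$, such that every $(A,B)\in\F$ satisfies $A\equiv\gamma\,u\otimes v$ and $B\equiv-\gamma\,u\otimes v$ for some $\gamma\in\Q$;
\item \emph{supermodular} if $D$ has a linear order such that $A[P,Q]\ge0$ for every $(A,B)\in\F$ and all increasing pairs $P,Q$;
\item \emph{binary supermodular} if there is $t\colon D\to\{0,1\}$ such that every $(A,B)\in\F$ satisfies $A\equiv\gamma\,t\otimes t$ for some $\gamma\ge0$.
\end{itemize}
\end{definition}

Since families are closed under exchanging the players, the last two conditions apply to $B$ as well.

\subsection{Equilibria of interest}

Let $g_i(s,b)=U_i(s)-U_i(b,s_{-i})$ be what player $i$ loses by switching to $b$.

\begin{definition}
A distribution on $D^n$ is a \emph{correlated equilibrium} if $\E[\ind\{s_i=a\}\,g_i(s,b)]\ge0$ for all $i,a,b$.
It is a \emph{coarse correlated equilibrium} if $\E[g_i(s,b)]\ge0$ for all $i,b$.
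A \emph{Nash equilibrium} is a correlated equilibrium that is a product distribution.
\end{definition}

\begin{definition}
Suppose we are given a list $\Omega$ of states, a rational prior $\pi$, and an $\F$-game $U^\omega$ on the same players for each $\omega\in\Omega$.
A distribution on $\Omega\times D^n$ with marginal $\pi$ is a \emph{Bayes correlated equilibrium} if $\E[\ind\{s_i=a\}\,g^\omega_i(s,b)]\ge0$ for all $i,a,b$.
\end{definition}

The problems \BCE, \BCCE, \BBCE{} and \BNE{} ask for an equilibrium of the corresponding kind with maximum expected welfare.
The family is fixed, and the input lists the payoff tables.
A solution is described by listing its support or, if it is a product distribution, its marginals.

\begin{definition}
One of these problems is \emph{inapproximable} if there are $\varepsilon>0$, a degree bound and a finite set $\F_0\subseteq\F$ such that approximating the optimal welfare to within $\varepsilon n$ is \NP-hard on instances that respect the degree bound and use only games from $\F_0$.
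For \BBCE{} we also require at most two states.
\end{definition}

Adding a constant makes all payoffs in $\F_0$ positive, so inapproximability rules out a polynomial-time approximation scheme unless $\textsf{P}=\NP$.

\section{Results}\label{sec:results}

Section~\ref{ssec:class} states the four classifications.
Section~\ref{ssec:easy} describes the algorithms, and Section~\ref{ssec:hard} explains why there are no further tractable families.

\subsection{The classification}\label{ssec:class}

Let $\F$ be any family on any finite action set.

\begin{theorem}\label{thm:ce}
\BCE{} is solvable in polynomial time if $\F$ is zero-sum, skew or binary supermodular. Otherwise it is inapproximable.
\end{theorem}

\begin{theorem}\label{thm:cce}
\BCCE{} is solvable in polynomial time if $\F$ is zero-sum or supermodular. Otherwise it is inapproximable.
\end{theorem}

\begin{theorem}\label{thm:bce}
\BBCE{} is solvable in polynomial time if $\F$ is binary supermodular. Otherwise it is inapproximable.
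\end{theorem}

\begin{theorem}\label{thm:ne}
\BNE{} is solvable in polynomial time if $\F$ is zero-sum or skew. Otherwise it is inapproximable.
\end{theorem}

For polymatrix games, the answer to the question of \citet{JLB11} is therefore negative, and the converse implication fails too.

\begin{corollary}\label{cor:sep}
For the family generated by the complements game of Table~\ref{tab:examples}, maximising welfare and \BCCE{} are solvable in polynomial time, while \BCE{} is inapproximable.
For the family generated by the quadratic contest, \BCE{} is solvable in polynomial time, while maximising welfare is \NP-hard and \BCCE{} is inapproximable.
\end{corollary}

\subsection{Tractable families}\label{ssec:easy}

\begin{proposition}\label{prop:cut}
If $\F$ is supermodular, then \BCCE{} is solvable in polynomial time.
If $\F$ is binary supermodular, then so are \BBCE{} and \BCE.
\end{proposition}

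The idea is to attach a price to each incentive constraint and add the priced constraints to welfare.
In the stated cases the result is still a sum of supermodular pairwise terms, whatever the prices.
A minimum cut maximises it, and so serves as a separation routine for the dual linear program.

\begin{proposition}\label{prop:lp}
If $\F$ is zero-sum or skew, then \BNE{} and \BCE{} are solvable in polynomial time.
If $\F$ is zero-sum, then so is \BCCE.
\end{proposition}

In these cases the marginals of any equilibrium form a Nash equilibrium with the same welfare.
The Nash equilibria form a polytope, and welfare is affine on it.

\subsection{Intractable families}\label{ssec:hard}

We study a family through its $2\times2$ subgames.

\begin{definition}
A \emph{link} of $\F$ is a tuple $(P,Q,\alpha,\beta)$ with $\alpha=A[P,Q]$ and $\beta=B[Q,P]$ for some $(A,B)\in\F$.
It is \emph{opposed} if $\alpha\beta<0$.
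It is \emph{aligned} if $\alpha\beta\ge0$ and $\alpha+\beta\ne0$.
A pair $P$ is \emph{sensitive} if some link $(P,Q,\alpha,\beta)$ has $\alpha\neq0$, and \emph{influential} if some such link has $\beta\ne0$.

A \emph{closed walk} is a sequence of links $(P_{k-1},P_k,\alpha_k,\beta_k)$, $k=1,\dots,T$, with $P_T=P_0$.
It is \emph{frustrated} if its links are aligned and $\prod_k(\alpha_k+\beta_k)<0$.
\end{definition}

If $(P,Q,\alpha,\beta)$ is a link, then so is $(Q,P,\beta,\alpha)$, and reversing either pair changes the signs of both $\alpha$ and $\beta$.
An opposed link is an interaction of matching-pennies type.

Restrict one player to $P$ and another to $Q$, and code the first and second action of a pair by the \emph{spin} $\sigma=-1$ and $\sigma=+1$.
After scaling and adding separable terms, the link pays the two players $w\alpha\sigma\sigma'$ and $w\beta\sigma\sigma'$, for any rational $w>0$ that we wish.
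A \emph{spin game} is a game in which each player is restricted to a pair and every edge has this form.
A player who switches action in a spin game reverses the sign of her utility.
So a profile $\sigma$ is a Nash equilibrium exactly when all utilities are nonnegative, and then $-\sigma$ is one too.

\begin{definition}
An \emph{anchor} for $P$ is a spin game with a distinguished player, the \emph{root}, who is restricted to $P$ and has positive utility at some pure Nash equilibrium.
\end{definition}

A heavily weighted anchor can hold its root at either of her two actions, whatever her other neighbours do.
This is what a reduction needs in order to treat a player as a free variable.
The next proposition says that anchors exist unless the family is one that we have already dealt with.

\begin{proposition}\label{prop:structure}
Suppose that $\F$ has no frustrated walk.
\begin{enumerate}[label=(\alph*)]
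\item If $\F$ has no opposed link, then it is supermodular.
\item If $\F$ is neither zero-sum nor skew, then every sensitive pair has an anchor.
\end{enumerate}
\end{proposition}

For (b), the absence of an anchor gives weights $\kappa$ on pairs such that $\kappa(P)\alpha+\kappa(Q)\beta=0$ on every link.
We represent the actions by points in a vector space.
If these points are not collinear, then the weights are rigid and the family is zero-sum.
If they are collinear, then the family is skew.

\begin{proposition}\label{prop:hard}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\F$ has a frustrated walk, then all four problems are inapproximable.
\item Suppose that $\F$ has an opposed link $(P,Q,\alpha,\beta)$.
Then \BBCE{} is inapproximable.
If $\F$ is not zero-sum, then so is \BCCE.
If $P$ has an anchor, then so are \BCE{} and \BNE.
\item Suppose that $\F$ is supermodular.
If it is not zero-sum, then \BNE{} is inapproximable.
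If it is not binary supermodular, then \BCE{} and \BBCE{} are inapproximable.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:ce}--\ref{thm:ne}]
The algorithms are given by Propositions~\ref{prop:cut} and~\ref{prop:lp}.
For hardness, Proposition~\ref{prop:hard}(a) lets us assume that there is no frustrated walk.
If there is no opposed link, then $\F$ is supermodular by Proposition~\ref{prop:structure}(a), and Proposition~\ref{prop:hard}(c) covers every case that the theorems claim to be hard.
If there is an opposed link $(P,Q,\alpha,\beta)$, then $P$ is sensitive, so it has an anchor unless $\F$ is zero-sum or skew.
Proposition~\ref{prop:hard}(b) now covers every such case.
\end{proof}

\appendix
\section*{APPENDIX}
\section{Proofs}

We call a function of the profile \emph{additive} if it is a sum of functions of single coordinates.

\subsection{Proof of Proposition~\ref{prop:cut}}

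\begin{lemma}\label{lem:mincut}
Suppose that each player $i$ has her own linear order on $D$.
Let $f(s)$ be an additive function plus a sum of terms $f_{ij}(s_i,s_j)$, $i\ne j$, each with nonnegative mixed differences on increasing pairs.
Then $f$ can be maximised in polynomial time.
\end{lemma}

\begin{proof}
The Boolean case, in which every $2\times2$ table has diagonal sum at least its off-diagonal sum, is solved by one minimum cut \citep{PR75,DEGNY23}.
We reduce to it in the standard way \citep{Ishikawa03}.
Put $z_{ia}=\ind\{s_i\ge a\}$.
Then $f$ is an affine function of $z$ plus terms $z_{ia}z_{jb}$ whose coefficients are mixed differences on pairs of consecutive actions, and hence are nonnegative.
A Boolean vector $z$ comes from a profile exactly when $z_{ia}=1$ for the least action $a$ and $z_{ia}\ge z_{ia'}$ for $a<a'$.
We enforce this by adding $Kz_{ia}$ for the least action and $-Kz_{ia'}(1-z_{ia})$ for $a<a'$, with $K$ large.
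All quadratic coefficients remain nonnegative.
\end{proof}

We use the following fact \citep[Theorem~6.4.9 and Lemma~6.5.15]{GLS88}.
Suppose that a linear program has a finite optimum, has polynomially many variables and constraints of polynomial encoding length, and that a violated constraint can be found in polynomial time.
Then the program and its dual can be solved in polynomial time, the dual with polynomial support.

\BBCE{} is a linear program in the probabilities $p(\omega,s)$.
It is bounded, and it is feasible because we may play a Nash equilibrium in each state.
As in \citet{JLB11}, its dual minimises $\sum_\omega\pi(\omega)z_\omega$ over $z$ and $\lambda\ge0$ subject to
\[
z_\omega\ \ge\ \Lambda^\omega(s):=\W^\omega(s)+\sum_i\sum_b\lambda_{i,s_i,b}\,g_i^\omega(s,b)\qquad\text{for all }\omega,s.
\]
It therefore suffices to maximise each $\Lambda^\omega$.
If $\F$ is binary supermodular, then $A^\omega_{ij}\equiv\gamma^\omega_{ij}\,t\otimes t$ with $\gamma^\omega_{ij}\ge0$.
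Spillovers cancel in $g_i^\omega$, so up to an additive function
\[
\Lambda^\omega(s)=\sum_i\sum_j\gamma^\omega_{ij}\,m_i(s_i)\,t(s_j),\qquad m_i(a)=t(a)+\sum_b\lambda_{i,a,b}\bigl(t(a)-t(b)\bigr).
\]
Observe that $m_i(a)\ge1$ when $t(a)=1$, and $m_i(a)\le0$ when $t(a)=0$.
So if we order the actions of $i$ by $m_i$, then both $m_i$ and $t$ are nondecreasing, and Lemma~\ref{lem:mincut} applies.
\BCE{} is the case of one state.

For \BCCE{} the function to be maximised is $\W(s)+\sum_{i,b}\lambda_{i,b}\,g_i(s,b)$.
Each $U_i(b,s_{-i})$ is additive, so up to an additive function this equals $\sum_i\bigl(1+\sum_b\lambda_{i,b}\bigr)U_i(s)$.
If $\F$ is supermodular, then Lemma~\ref{lem:mincut} applies again. \qed

\subsection{Proof of Proposition~\ref{prop:lp}}

\paragraph{Zero-sum families.}
We follow \citet{CCDP16}.
Collecting separable terms, write $U_i(s)=V_i(s)+e_i(s_{-i})$, where
\[
V_i(s)=h_i(s_i)+\sum_jZ_{ij}(s_i,s_j),\qquad Z_{ij}(a,b)=-Z_{ji}(b,a),
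\]
and $e_i$ is additive.
The term $e_i$ has no effect on incentives.
We extend all functions multilinearly to mixed profiles $x$.
Let $p$ be a coarse correlated equilibrium with marginals $x$.
Since $V_i(a,s_{-i})$ is additive, its expectation under $p$ is $V_i(a,x_{-i})$.
Hence
\begin{equation}\label{eq:collapse}
\sum_ih_i(x_i)=\sum_i\E_pV_i\ \ge\ \sum_i\max_aV_i(a,x_{-i})\ \ge\ \sum_iV_i(x)=\sum_ih_i(x_i).
\end{equation}
Both inequalities hold term by term, so they are equalities term by term.
Thus $x$ is a Nash equilibrium and $\E_pU_i=U_i(x)$ for every $i$.
Moreover, the set of Nash equilibria is
\[
X=\Bigl\{x:\ \sum_i\max_aV_i(a,x_{-i})\le\sum_ih_i(x_i)\Bigr\},
\]
which is a polytope described by a linear program of polynomial size.

Find some $x^*\in X$ and choose $d_i$ in the support of $x_i^*$ for each $i$.
For $x\in X$ and $0<\eta\le1$, the equilibrium $(1-\eta)x+\eta x^*$ has $d_i$ in its support.
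Letting $\eta\to0$ shows that $d_i$ is a best response to every $x\in X$.
So on $X$ we have
\begin{equation}\label{eq:affine}
\W(x)=\sum_iU_i(d_i,x_{-i}),
\end{equation}
which is affine in $x$.
Maximising it over $X$ solves all three problems.

\paragraph{Skew families.}
We first show that $u$ can be replaced by $v$ without changing best responses.

\begin{lemma}\label{lem:br}
Let $u,v$ be as in Definition~\ref{def:kinds}.
Given $h\colon D\to\Q$, we can compute in polynomial time $h'\colon D\to\Q$ such that, for every real $y$,
\[
\argmax_a\bigl(h(a)+u(a)y\bigr)=\argmax_a\bigl(h'(a)+v(a)y\bigr).
\]
\end{lemma}

\begin{proof}
The function $F(y)=\max_a(h(a)+u(a)y)$ is convex and piecewise linear.
Its slopes $u(a_0)<\dots<u(a_k)$ run from $\min u$ to $\max u$.
Let $F'$ be a continuous piecewise linear function with the same breakpoints and with slopes $v(a_0)<\dots<v(a_k)$.
Because $u$ and $v$ order $D$ in the same way, $u(a)$ is a subgradient of $F$ at $y$ if and only if $v(a)$ is a subgradient of $F'$ at $y$.
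So $F(y)-u(a)y$ and $F'(y)-v(a)y$ are minimised on the same nonempty set $Y_a$.

In the first maximisation, $a$ is optimal either exactly for $y\in Y_a$ or for no $y$.
Put $h'(a)=\min_y(F'(y)-v(a)y)$ in the former case, and one less than this in the latter.
Then $h'(a)+v(a)y\le F'(y)$, with equality exactly when $a$ is optimal at $y$ in the first maximisation.
\end{proof}

In a skew game, $U_i(s)=h_i(s_i)+u(s_i)y_i(s)+e_i(s_{-i})$, where $y_i(s)=\sum_j\gamma_{ij}v(s_j)$ and $\gamma_{ij}=-\gamma_{ji}$.
Define an auxiliary game by $U_i'(s)=h_i'(s_i)+v(s_i)y_i(s)$, with $h_i'$ from Lemma~\ref{lem:br}.
It is zero-sum in the above sense.
Best responses to any belief depend only on the expectation of $y_i$, so they are the same in the two games.
Hence the games have the same Nash equilibria $X$ and the same correlated equilibria.
Choose the actions $d_i$ as before.
They are best responses throughout $X$ in both games, so \eqref{eq:affine} holds for the original game.

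Let $p$ be a correlated equilibrium with marginals $x$.
Applying \eqref{eq:collapse} to the auxiliary game gives $x\in X$ and $\E_p[U_i'(s)-U_i'(d_i,s_{-i})]=0$.
This expectation is a sum, over recommendations $a$, of nonnegative terms, so each term is zero.
Thus $d_i$ is a best response after every recommendation, in the auxiliary game and therefore in the original one.
It follows that $\E_pU_i=U_i(d_i,x_{-i})$, and so $\E_p\W=\W(x)$.
Maximising \eqref{eq:affine} over $X$ solves both \BNE{} and \BCE. \qed

\subsection{Proof of Proposition~\ref{prop:structure}}

\paragraph{Proof of part (a).}
Orient each two-element subset of $D$, and regard the aligned links between the resulting pairs as the edges of a multigraph, signed by $\alpha+\beta$.
No closed walk has an odd number of negative edges.
By the balance theorem of \citet{Harary53}, we can reverse some of the pairs so that all edges become positive.
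Call the resulting pairs \emph{chosen}.
As there is no opposed link, $\alpha,\beta\ge0$ for all links between chosen pairs.

Let $\Phi(a)$ be the vector that lists $A(a,d)-A(a,c)$ and $B(d,a)-B(c,a)$ for all $(A,B)\in\F$ and all chosen $(c,d)$.
If $(a,b)$ is chosen, then $\Phi(a)\le\Phi(b)$ in every coordinate, so these vectors form a chain.
Order $D$ along the chain, breaking ties arbitrarily.
An increasing pair $(a,b)$ is either chosen, or has $\Phi(a)=\Phi(b)$, in which case every link involving it has $\alpha=\beta=0$.
Hence $A[P,Q]\ge0$ for all increasing $P$ and $Q$.

\paragraph{Proof of part (b).}
We begin with two ways of building anchors.
Whether a pair has an anchor does not depend on its orientation.

\begin{lemma}\label{lem:anchor}
A pair $P$ has an anchor in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item There is a link $(P,Q,\alpha,\beta)$ with $\alpha\ne0$ such that the link is aligned or $Q$ has an anchor.
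\item There is a closed walk of opposed links from $P$ with $\prod_k|\alpha_k|\ne\prod_k|\beta_k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join the root to a second player by the link, and let their spins have product $\operatorname{sign}\alpha$.
The root receives $|\alpha|$.
If the link is aligned, then the second player receives $|\beta|$.
Otherwise make her the root of an anchor for $Q$, scaled so that it pays her at least $|\beta|$.

(ii) Reversing the walk if necessary, assume $\prod|\beta_k|<\prod|\alpha_k|$.
Traversing it four times, assume also that $T\ge4$ and $\prod\alpha_k>0$.
Place the links on a cycle of players $0,1,\dots,T=0$, with root $0$.
Choose spins with $\sigma_{k-1}\sigma_k=\operatorname{sign}\alpha_k$, and weights with $w_1=1$ and $w_{k+1}|\alpha_{k+1}|=w_k|\beta_k|$.
Player $k$, for $0<k<T$, receives $w_{k+1}|\alpha_{k+1}|-w_k|\beta_k|=0$.
The root receives
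\[
|\alpha_1|-w_T|\beta_T|=|\alpha_1|\Bigl(1-\prod_k|\beta_k/\alpha_k|\Bigr)>0.\qedhere
\]
\end{proof}

Let $S$ be the set of sensitive pairs that have no anchor, and suppose that $S\ne\emptyset$.
We must show that $\F$ is zero-sum or skew.
By Lemma~\ref{lem:anchor}(i),
\begin{equation}\label{eq:closed}
\text{if $P\in S$, then every link $(P,Q,\alpha,\beta)$ with $\alpha\ne0$ is opposed and has $Q\in S$.}
\end{equation}

\begin{claim}\label{cl:kappa}
There are rational numbers $\kappa(P)$, positive for $P\in S$ and zero otherwise, and unchanged by reversing $P$, such that
\begin{equation}\label{eq:kappa}
\kappa(P)\,\alpha+\kappa(Q)\,\beta=0\qquad\text{for every link }(P,Q,\alpha,\beta).
\end{equation}
\end{claim}

\begin{proof}
Consider the opposed links between members of $S$, and note that $|\alpha|$ and $|\beta|$ do not depend on the orientations of the pairs.
By Lemma~\ref{lem:anchor}(ii), the product of $|\alpha/\beta|$ around every closed walk of such links is $1$.
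So we can fix $\kappa=1$ at one pair in each connected component and propagate by the rule $\kappa(Q)=\kappa(P)|\alpha/\beta|$.
This gives \eqref{eq:kappa} for these links.
By \eqref{eq:closed}, every other link within $S$ has $\alpha=\beta=0$.
Put $\kappa=0$ outside $S$.
If $P\in S$ and $Q\notin S$, then $\alpha=0$ by \eqref{eq:closed}, so \eqref{eq:kappa} holds.
The case $P\notin S$, $Q\in S$ is symmetric, and the remaining case is trivial.
\end{proof}

For each action $a$, define vectors $\varphi(a)$ and $\chi(a)$ with one coordinate for each $(A,B)\in\F$ and each pair $Q=(c,d)$.
The coordinates are
\[
A(a,d)-A(a,c)\quad\text{for }\varphi(a),\qquad -\kappa(Q)\bigl(B(d,a)-B(c,a)\bigr)\quad\text{for }\chi(a).
\]
Then $(a,b)$ is sensitive exactly when $\varphi(a)\ne\varphi(b)$, and \eqref{eq:kappa} says that
\begin{equation}\label{eq:parallel}
\chi(b)-\chi(a)=\kappa(a,b)\bigl(\varphi(b)-\varphi(a)\bigr)\qquad\text{for all }a\ne b.
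\end{equation}

\begin{claim}
If the points $\varphi(a)$ are not collinear, then $\F$ is zero-sum.
\end{claim}

\begin{proof}
Suppose that $\varphi(a),\varphi(b),\varphi(c)$ are not collinear.
Summing \eqref{eq:parallel} around this triangle shows that $\kappa$ takes one value $\kappa_0$ on its three sides.
Any other point $\varphi(d)$ lies off the line through at least one side, and so forms a triangle with that side.
The same argument gives $\kappa=\kappa_0$ on the new triangle.
Hence $\chi-\kappa_0\varphi$ is constant on $D$, and \eqref{eq:parallel} gives $\kappa(P)=\kappa_0$ for every sensitive $P$.
Since $S\ne\emptyset$, we have $\kappa_0>0$, and so $S$ contains every sensitive pair.

If a link has $\alpha\ne0$, then $P\in S$, and $Q\in S$ by \eqref{eq:closed}.
So \eqref{eq:kappa} gives $\alpha+\beta=0$.
The same holds by symmetry if $\beta\ne0$.
Thus all mixed differences of $A(a,b)+B(b,a)$ vanish.
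\end{proof}

\begin{claim}
If the points $\varphi(a)$ are collinear, then $\F$ is skew.
\end{claim}

\begin{proof}
Write $\varphi(a)=\varphi_0+u(a)\xi$ with $u$ rational, and put $u[P]=u(b)-u(a)$ for $P=(a,b)$.
Then $A[P,Q]=u[P]\,\xi(A,Q)$, where $\xi(A,Q)$ is the relevant coordinate of $\xi$.
Equation \eqref{eq:kappa} becomes
\[
\kappa(P)\,u[P]\,\xi(A,Q)+\kappa(Q)\,u[Q]\,\xi(B,P)=0 .
\]
Fix $P_0=(a_0,b_0)\in S$, so that $\kappa(P_0)u[P_0]\ne0$, and set $\gamma_A=\xi(A,P_0)/(\kappa(P_0)u[P_0])$.
Taking $P=Q=P_0$ gives $\gamma_B=-\gamma_A$.
Taking only $P=P_0$ then gives $\xi(A,Q)=\gamma_A\,\kappa(Q)\,u[Q]$.

As $P_0$ is sensitive, some $(A^*,B^*)\in\F$ has $\gamma_{A^*}\ne0$.
Define
\[
v(a)=\frac{A^*(b_0,a)-A^*(a_0,a)}{\gamma_{A^*}\,u[P_0]} .
\]
Then $v[Q]=\kappa(Q)u[Q]$ for all $Q$, and $A[P,Q]=\gamma_A\,u[P]\,v[Q]$ for all $A$.
That is, $A\equiv\gamma_A\,u\otimes v$ and $B\equiv-\gamma_A\,u\otimes v$.

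It remains to show that $u$ and $v$ order $D$ in the same way.
As $\kappa\ge0$, this can fail only if some $P$ has $u[P]\ne0$ and $v[P]=0$.
But then $(A^*,B^*)$ and $(B^*,A^*)$ give the links
\[
\bigl(P,\ P_0,\ \pm\gamma_{A^*}u[P]v[P_0],\ 0\bigr).
\]
These are aligned and have opposite signs.
Going out along one and back along the other is a frustrated walk, contrary to hypothesis.
\end{proof}

This completes the proof of Proposition~\ref{prop:structure}. \qed

\subsection{Tools for the reductions}

Write $\mc(H)$ for the size of a maximum cut of $H$.
There is a constant $0<\delta<1$ such that approximating $\mc(H)$ to within $\delta m$ is \NP-hard for graphs with $m$ edges and maximum degree three \citep{BK99}.
We may assume that $H$ has no isolated vertices.
All our games will have $O(m)$ players, bounded degree and finitely many different edge games.

We describe a game using three devices.
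A \emph{private term} for $i$ is a function of $s_i$ added to her own payoff on one incident edge.
A \emph{bonus} for $i$ is a function of $s_i$ added to a neighbour's payoff on one incident edge; it changes welfare but no incentives.
Both are separable, so they keep us inside $\F$.
Finally, we may restrict each player to a nonempty \emph{menu} of actions, which the next lemma justifies.

\begin{lemma}\label{lem:menu}
Let $\Gamma$ be a game with menus, of bounded degree, with $|U_i|\le C$ on all of $D^n$.
Form an unrestricted game $\Gamma_N$ by charging each player a private penalty $N>2C$ for leaving her menu.
Then $\Gamma$ and $\Gamma_N$ have the same Nash, correlated and Bayes correlated equilibria, and every coarse correlated equilibrium of $\Gamma$ is one of $\Gamma_N$.

Conversely, for every coarse correlated equilibrium $p$ of $\Gamma_N$ there is a distribution on the profiles of $\Gamma$ that violates each coarse constraint by at most $O(1/N)$ and whose welfare is at least that of $p$ minus $O(n/N)$.
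The implied constants depend only on $C$ and the degree bound.
\end{lemma}

\begin{proof}
Each action on the menu strictly dominates each action off it, which gives the first assertions.
For the last, comparing $p$ with a deviation to a menu action shows that each player leaves her menu with probability at most $2C/N$.
Replace every off-menu action by a fixed menu action.
Each $U_i$ depends on boundedly many coordinates, so $\E U_i(s)$ and $\E U_i(b,s_{-i})$ change by $O(1/N)$.
Dropping the penalties only increases welfare and the slack in each coarse constraint.
\end{proof}

\begin{definition}
A \emph{gadget on $P$ with error $\eta$} is a game with menus and bonuses that has two nonadjacent \emph{terminals} $x,y$ with menu $P$, and whose total bonus $\rho(s)$ satisfies the following.
\begin{enumerate}[label=(G\arabic*)]
\item Each choice of $s_x,s_y\in P$ extends to a profile at which all nonterminals best respond and $\rho(s)=\ind\{s_x\ne s_y\}$.
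\item Every distribution that satisfies the equilibrium constraints of the nonterminals has $\E\rho\le\Pr(s_x\ne s_y)+\eta$.
\end{enumerate}
The gadget is \emph{coarse}, \emph{correlated} or \emph{Nash} according to the constraints used in (G2); in the Nash case only product distributions are considered.
We say that $P$ \emph{has gadgets} of a given kind if it has one for every $\eta>0$.
\end{definition}

A coarse gadget is a correlated gadget, and a correlated gadget is a Nash gadget.
We also need a coarse version of an anchor.
A \emph{coarse anchor} for $P$ is a game with menus, with a root whose menu is $P$, together with a coarse correlated equilibrium in which the root's action is uniform on $P$ and both her constraints are strict.

\begin{lemma}\label{lem:assemble}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $P$ has an anchor and Nash gadgets, then \BNE{} is inapproximable.
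If it has an anchor and correlated gadgets, then \BCE{} is inapproximable.
\item If $P$ has a coarse anchor and coarse gadgets, then \BCCE{} is inapproximable.
\item If $P$ has correlated gadgets, then \BBCE{} is inapproximable.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a gadget with error $\eta$, a positive rational at most $\delta/10$.
Make each vertex of $H$ a terminal, and replace each edge of $H$ by a copy of the gadget.
Let $\bar\rho$ be the sum of the bonuses.
In (i) and (ii), make each terminal the root of her own copy of the anchor, with its payoffs multiplied by a large constant $K$.
In (iii), let $P=(a_0,a_1)$, take two equally likely states $\omega\in\{0,1\}$, and give each terminal the private payoff $K$ for playing $a_\omega$.

\emph{Some equilibrium has $\E\bar\rho\ge\mc(H)-\eta m$.}
We specify how the terminals play, and complete every gadget by (G1), so that its nonterminals best respond at every profile.
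The gadgets contribute a bounded amount to each terminal's constraints.
It therefore suffices to give those constraints a slack proportional to $K$.

In (i), let the terminals play according to a maximum cut, and let each anchor play whichever of $\sigma$ and $-\sigma$ agrees with its root.
For large $K$ this is a pure Nash equilibrium.

In (ii), assign the two actions of $P$ to the two sides of a maximum cut uniformly at random.
Draw the rest of each anchor from its equilibrium, conditional on the action of its root.
Each anchor then has its prescribed distribution, so for large $K$ this is a coarse correlated equilibrium.

In (iii), with probability $1-\eta$ let the terminals play according to a maximum cut, independently of $\omega$.
With probability $\eta$ let them all play $a_\omega$.
The state-dependent payoff contributes $K\eta/2$ to each of a terminal's two constraints, which suffices for large $K$.

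\emph{Every equilibrium has $\E\bar\rho\le\mc(H)+\eta m$.}
A nonterminal of a gadget has all her neighbours in that gadget, and her payoffs do not depend on the state.
So we may apply (G2) to each gadget and sum.
In (ii) we need slightly more.
The distributions on a fixed gadget form a compact set, so there is $\zeta>0$ such that (G2) holds with $2\eta$ in place of $\eta$ whenever no constraint is violated by more than $\zeta$.

Now multiply all bonuses by a constant $M$, which changes no incentives.
The rest of the welfare is $O(m)$ in absolute value, independently of $M$, so we can choose $M$ to make it at most $\eta Mm$.
Finally, remove the menus by Lemma~\ref{lem:menu}.
Choose the constant $N$ so large that the violations there are at most $\zeta$ and the loss of welfare is at most $\eta Mm$.
The optimal welfare, divided by $M$, is then within $4\eta m<\delta m/2$ of $\mc(H)$.
As $n=O(m)$, the lemma follows.
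\end{proof}

\subsection{Proof of Proposition~\ref{prop:hard}}

\paragraph{Proof of part (a).}
Traversing the frustrated walk three times, we may assume $T\ge3$.
Scale each link so that $|\alpha_k+\beta_k|=1$; since it is aligned, $|\alpha_k|,|\beta_k|\le1$.
Form a spin game by replacing each edge $xy$ of $H$ with a path that follows the walk.
The edges of this path contribute $\pm1$ each to welfare, and the product of their contributions is $-\sigma_x\sigma_y$.
So the maximum welfare of the path, given $\sigma_x$ and $\sigma_y$, is $T$ if $\sigma_x\ne\sigma_y$ and $T-2$ otherwise.

Next consider each player whose own coefficient is nonzero on some incident edge.
Give her a new neighbour of degree one, joined by a copy of that link, scaled so that her own coefficient has absolute value $3$.
The maximum welfare of the resulting game is $2\mc(H)$ plus a known number.

At a profile of maximum welfare, each pendant edge contributes positively, because its leaf is free.
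Being aligned, it pays $3$ to the original player and a nonnegative amount to the leaf.
The original player has at most three other edges, so her utility is nonnegative.
A player who received no leaf has utility zero.
The profile is therefore a pure Nash equilibrium, and no distribution has greater welfare.
Lemma~\ref{lem:menu}, with $N$ a large constant, gives the result for all four problems.

\paragraph{Proof of part (b).}
By Lemma~\ref{lem:assemble}, it suffices to prove the next two claims.
Reversing $Q$ if necessary, assume $\alpha>0>\beta$.

\begin{claim}
The pair $P$ has coarse gadgets.
\end{claim}

\begin{proof}
Code the two actions of a pair by $t\in\{0,1\}$.
After adding separable terms, the link with weight $w$ pays $w\alpha tt'$ and $w\beta tt'$.
Let $0<\theta<1$ be rational.
Take a path $y,z_1,z_2,z_3,x$ with menus $P,Q,P,Q,P$ and edge weights $1,\theta,\theta^2,\theta^2$.
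Put
\[
X=t_x,\quad Y=t_y,\quad Z_1=1-t_{z_1},\quad Z_2=1-t_{z_2},\quad Z_3=t_{z_3}.
\]
With suitable private terms, the gain to $z_k$ from $Z_k=1$ over $Z_k=0$ is a positive multiple of $G_k$, where
\[
G_1=Y-1+\theta(1-Z_2),\qquad G_2=Z_1-1+\theta(1-Z_3),\qquad G_3=Z_2-1-X.
\]
The multiples are $|\beta|$, $\alpha\theta$ and $|\beta|\theta^2$.
Give $z_3$ the bonus $Z_3$.

Given $X$ and $Y$, set $Z_1=Z_2=Y$ and $Z_3=Y(1-X)$.
If $Y=0$, then every $G_k$ is negative.
If $Y=1$, then $G_1=0$, $G_2\ge0$ and $G_3=-X$.
So the three players best respond, and the bonus is $\ind\{X=0,Y=1\}$.

Conversely, the coarse constraint for deviating to $Z_k=0$ is $\E[Z_kG_k]\ge0$.
These three constraints give
\[
\Pr(Z_1=1,Y=0)\le\theta,\qquad\Pr(Z_2=1,Z_1=0)\le\theta,
\]
and show that, almost surely, $Z_3=1$ implies $Z_2=1$ and $X=0$.
Hence $\E Z_3\le\Pr(X=0,Y=1)+2\theta$.
Adding a second path with $x$ and $y$ exchanged gives a coarse gadget with error $4\theta$.
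\end{proof}

\begin{claim}
If $\F$ is not zero-sum, then $P$ has a coarse anchor.
\end{claim}

\begin{proof}
Let $(A,B)$ be the game behind the link $(P,Q,\alpha,\beta)$.
Some game $(A',B')$ has a link $(P',Q',\alpha',\beta')$ with $\alpha'+\beta'\ne0$, and by reversing $P'$ we may assume $\alpha'+\beta'>0$.
Take players $1,2,3$ with menu $D$, and let each $i$ play $(A',B')$ as first player against $i+1$, where $3+1$ means $1$.
The root $0$ has menu $P$ and plays $(\theta A,\theta B)$ against player $1$.
Choose private terms so that each player is indifferent across her menu when the others play uniformly.

For a pair $R=(a,b)$, let $e_R$ equal $-1$ at $a$, $1$ at $b$ and $0$ elsewhere.
Consider the distribution on $P\times D^3$ whose density, relative to the uniform distribution, is
\[
1+\frac14\Bigl(e_P(s_0)e_Q(s_1)+\sum_{i=1}^3e_{P'}(s_i)e_{Q'}(s_{i+1})\Bigr).
\]
Every factor has mean zero.
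So all marginals are uniform, and the joint distribution on an edge is affected only by that edge's term.
Each coarse constraint of a player therefore has slack equal to her expected utility minus her expected utility under uniform play.
This is $\theta\alpha/(8|D|)$ for the root.
It is $(\alpha'+\beta')/(4|D|^2)$ for players $2$ and $3$, and the same plus $\theta\beta/(8|D|)$ for player $1$.
All of these are positive for small $\theta>0$.
\end{proof}

\paragraph{Proof of part (c).}
Call the least and greatest actions $0$ and $2$, and let $P=(0,2)$.
By additivity, $0\le A[R,Q]\le A[R,P]\le A[P,P]$ and $A[R,Q]\le A[P,Q]$ for all increasing $R,Q$.
Under either hypothesis, some payoff function of $\F$ is not separable, so $A[P,P]>0$ for some $(A,B)\in\F$.
The corresponding link is aligned, and so $P$ has an anchor by Lemma~\ref{lem:anchor}(i).
By Lemma~\ref{lem:assemble}, it suffices to prove the next two claims.

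\begin{claim}
The pair $P$ has a Nash gadget with error zero.
\end{claim}

\begin{proof}
Take players $r_1,\dots,r_4$ with menu $P$.
Join $r_1,r_2$ to both $x$ and $y$, and join $r_3,r_4$ to $x$ only, each $r_k$ being the first player of $(A,B)$.
Let $p$ and $q$ be the probabilities that $x$ and $y$ play $2$.
Choose private terms so that the gains of $r_1,\dots,r_4$ from playing $2$ are $A[P,P]$ times
\[
p+q-1,\qquad p+q-1,\qquad p-1,\qquad p.
\]
Let $R_k=\ind\{s_{r_k}=2\}$, and let the total bonus be $R_1-R_2+R_3-R_4$.

For $p,q\in\{0,1\}$, the choice $R_1=\max(p,q)$, $R_2=\min(p,q)$, $R_3=R_4=p$ verifies (G1).
For (G2), note that $\E[R_1-R_2]$ is at most $1$, and is $0$ unless $p+q=1$.
Also $\E[R_3-R_4]$ is at most $0$, and is $-1$ unless $p\in\{0,1\}$.
So the expected bonus is at most $1$, and it is positive only when $s_x\ne s_y$ surely.
\end{proof}

\begin{claim}
If $\F$ is not binary supermodular, then $P$ has a correlated gadget with error zero.
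\end{claim}

\begin{proof}
Call two actions \emph{twins} if they are equal or form a pair that is neither sensitive nor influential.
This is an equivalence relation, and mixed differences depend only on the classes of the actions involved.
If there were at most two classes, then $\F$ would be binary supermodular, with $t$ the indicator of one class.
So some action, which we call $1$, is a twin of neither $0$ nor $2$.

Let $L=(0,1)$ and $R=(1,2)$.
Each of these pairs is sensitive or influential.
For a matrix $A$ with $A[P,P]>0$, the identity
\[
A[P,P]=A[L,P]+A[R,P]=A[P,L]+A[P,R]
\]
shows that at least one of them is sensitive and at least one is influential.
It follows that one of them is sensitive and the other is influential.
Reversing the order on $D$ preserves supermodularity, so we may assume that $L$ is sensitive and $R$ is influential.
We can therefore choose games $(A,B)$ and $(A',B')$ in $\F$ with
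\[
A[P,R]>0\qquad\text{and}\qquad A'[L,P]>0.
\]

Take a player $z_1$ with menu $\{0,1,2\}$ and players $z_2,z_3$ with menu $P$, and write $s_1,s_2,s_3$ for their actions.
Let $z_1$ play $(A',B')$ as first player against $y$ and $z_2$.
Let $z_3$ play $(A,B)$ as first player against $x$, $z_1$ and $z_2$.
Choose private terms so that each $z_k$ is indifferent across her menu at the \emph{target} profile
\[
(s_x,s_y,s_1,s_2,s_3)=(0,2,1,0,0).
\]
With $C_1=A[P,P]/A[P,R]$ and $C_2=1+B[L,P]/A'[L,P]$, let the total bonus be
\[
\rho=(1+C_2)\,\ind\{s_3=0\}-C_2\,\ind\{s_1=1\}-C_1(1+C_2)\,\ind\{s_1=0\}.
\]

If $(s_x,s_y)=(0,2)$, use the target profile, where $\rho=1$.
Otherwise let $s_1=s_2=s_3=2$, so that $\rho=0$.
In this case the neighbours of $z_2$ and of $z_3$ play at least their target actions, so $2$ is a best response for both by supermodularity.
The same argument applies to $z_1$, because her payoff is symmetric in $s_y$ and $s_2$, and $(s_2,s_y)\ge(2,0)$.

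Now take a distribution that satisfies the correlated equilibrium constraints of the three players.
Let $G$ be the event $\{s_x=0,\ s_1=1,\ s_2=0,\ s_3=0\}$.
The gain to $z_3$ from $0$ over $2$ is
\[
-A[P,P]\bigl(\ind\{s_x=2\}+\ind\{s_2=2\}\bigr)-A[P,R]\,\ind\{s_1=2\}+A[P,L]\,\ind\{s_1=0\}.
\]
Its expectation on $\{s_3=0\}$ is nonnegative, and $A[P,P]\ge A[P,R]$.
So the probability that $s_3=0$ and one of $s_x,s_1,s_2$ equals $2$ is at most $\Pr(s_1=0)\,A[P,L]/A[P,R]$.
Hence
\begin{equation}\label{eq:first}
\Pr(G)\ \ge\ \Pr(s_3=0)-C_1\Pr(s_1=0).
\end{equation}
The gain to $z_1$ from $1$ over $0$ is
\[
A'[L,P]\bigl(\ind\{s_2=2\}-\ind\{s_y=0\}\bigr)+B[L,P]\,\ind\{s_3=2\}.
\]
Its expectation on $\{s_1=1\}$ is nonnegative.
The events $\{s_1=1,s_2=2\}$ and $\{s_1=1,s_3=2\}$ both lie in $\{s_1=1\}\setminus G$, so
\begin{equation}\label{eq:second}
\Pr(s_1=1,\ s_y=0)\ \le\ C_2\bigl(\Pr(s_1=1)-\Pr(G)\bigr).
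\end{equation}
Using \eqref{eq:second} and then \eqref{eq:first},
\begin{align*}
\Pr(s_x=0,s_y=2)&\ \ge\ \Pr(G)-\Pr(s_1=1,s_y=0)\\
&\ \ge\ (1+C_2)\Pr(G)-C_2\Pr(s_1=1)\ \ge\ \E\rho .
\end{align*}
Adding a second copy with $x$ and $y$ exchanged gives the gadget.
\end{proof}

This completes the proof of Proposition~\ref{prop:hard}. \qed

\subsection{Proof of Corollary~\ref{cor:sep}}

The complements family is supermodular, so Lemma~\ref{lem:mincut} maximises its welfare.
It is not binary supermodular, because $A[P,P]>0$ for every pair $P$.
It has a link with $\alpha\beta>0$, so it is neither zero-sum nor skew.

The quadratic contest is skew, with $u(a)=a$ and $v(a)=a^2$.
For $P=(0,1)$ and $Q=(0,2)$ it has the links $(P,Q,4,-2)$ and $(P,Q,-4,2)$, so it is neither zero-sum nor supermodular.
Theorems~\ref{thm:ce} and~\ref{thm:cce} now give all the statements about equilibria.

Finally, replace each edge $xy$ of a graph by a path $x,z,y$ with menus $P,Q,P$, using one of these two links on each edge.
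As a spin game, the path has welfare $2\sigma_z(\sigma_x-\sigma_y)$, whose maximum over $\sigma_z$ is $4\cdot\ind\{\sigma_x\ne\sigma_y\}$.
Large penalties enforce the menus at any profile of maximum welfare.
So maximising welfare solves \textsc{Maximum Cut}. \qed

\end{document}
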